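\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\mathsf{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\vv}{\mathbb{V}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
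\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{Algebraic cycles and Hodge classes on $\Mb_{2,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Tate conjecture for $\Mb_{2,n}$, for all $n$ and in all codimensions, over finitely generated fields of characteristic zero. We prove the Hodge conjecture for $n\leq 20$, and show that for larger $n$ it is equivalent to a statement about periods of elliptic cusp forms. We also prove that every level one Saito--Kurokawa lift has the same rational Hodge structure as the elliptic cusp form it comes from. In particular, the holomorphic $17$-forms on $\Mb_{1,17}$ and $\Mb_{2,14}$ belong to isomorphic simple Hodge structures.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Canning, Larson, Payne, and Willwacher \cite{CLPW} classified the holomorphic forms of low degree on $\Mb_{g,n}$. Behind these forms lie rational Hodge structures and Galois representations, and one would like to know how far these are governed by algebraic cycles and by modular forms. We study this in genus $2$, with no bound on the degree or on the number of markings. Our main result is the Tate conjecture.

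\begin{thm}\label{thm:tate}
Let $K$ be a finitely generated field of characteristic zero. For all $n$, $i$, and $\ell$, the cycle class map
\[
\mathrm{CH}^i(\Mb_{2,n,K})\otimes\qq_\ell\longrightarrow H^{2i}(\Mb_{2,n,\overline K},\qq_\ell(i))^{\Gal(\overline K/K)}
\]
is surjective, and $\Gal(\overline K/K)$ acts semisimply on $H^{2i}(\Mb_{2,n,\overline K},\qq_\ell)$.
\end{thm}

Write $\s_k=W_{k-1}H^{k-1}(\M_{1,k-1})$ for the structure attached to cusp forms of weight $k$ for $\SL_2(\zz)$, and $\TT_k\subset\End_\qq(\s_k)$ for the Hecke algebra.

\begin{thm}\label{thm:hodge}\leavevmode
\begin{enumerate}
\item If $i\leq 11$ or $i\geq n-8$, then $H^{2i}(\Mb_{2,n})$ is spanned by algebraic classes. In particular, the Hodge conjecture holds for $\Mb_{2,n}$ when $n\leq 20$.
\item For any $n$, the Hodge conjecture holds for $\Mb_{2,n}$ if and only if, for every $k$ with $2k\leq n+3$, all endomorphisms of the Hodge structure $\s_k$ lie in $\TT_k$.
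\end{enumerate}
\end{thm}

\noindent For $21\leq n\leq 28$ only the Ramanujan form $\Delta$ enters. The condition in (2) then says that $\big(L(\Delta,2)/\pi L(\Delta,1)\big)^2$ is irrational.

For $n\leq 19$, the even cohomology of $\Mb_{2,n}$ is tautological \cite{Petersen16}, so both conjectures were known in that range. Nontautological algebraic classes appear in $H^{22}(\Mb_{2,20})$ \cite{GP,PT}. Payne's survey \cite{Payne} records no case of the Hodge conjecture for a group $H^k(\Mb_{g,n})$ containing such classes. Theorem~\ref{thm:hodge} gives infinitely many.

Our other result concerns odd degrees. The holomorphic $17$-forms on $\Mb_{g,n}$ come from $\s_{18}$ in genus $1$ and from the Igusa cusp form of weight $10$ in genus $2$ \cite[Theorem~1.1]{CLPW}. The Igusa form is the Saito--Kurokawa lift of the cusp form of weight $18$, so the two Galois representations agree. Whether the rational Hodge structures agree is left open in \cite[Remark~3.12]{CLPW}. We answer this in every weight.

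\begin{thm}\label{thm:SK}
Let $k\geq10$ be even, and let $f$ be a Hecke eigenform of weight $2k-2$ for $\SL_2(\zz)$. Let $M_f\subset\s_{2k-2}$ and $N_f\subset H^3(\A_2,\vv_{k-3,k-3})$ be the rational Hodge structures attached to $f$ and to its Saito--Kurokawa lift. Then $M_f\cong N_f$, compatibly with the action of the Hecke field.
\end{thm}

\noindent In the notation of \cite{CLPW}, the case $k=10$ reads $\s_{18}\cong\overline\s_{0,10}$. It follows that $H^{17}(\Mb_{1,17})\otimes H^{17}(\Mb_{2,14})$ contains a nonzero Hodge class.

\begin{rem}
We do not prove that this class is algebraic, or that the isomorphism in Theorem~\ref{thm:SK} is itself Galois equivariant. So the stronger expectation in \cite[Remark~3.12]{CLPW}, an isomorphism of motivic structures, remains open. We also do not prove the condition in Theorem~\ref{thm:hodge}(2) for any nonzero $\s_k$.
\end{rem}

\medskip
\noindent{\bf Overview.} Section~\ref{sec:genus1} collects what we need in genus $1$. The main step is in Section~\ref{sec:humbert}, where we show that Humbert surfaces with coefficients span the pure part of $H^2(\A_2,\vv_{a,a})$. Petersen \cite{Petersen15} computed the dimension of this space. We exhibit that many independent classes by restricting to products of modular curves, where the cycles become Hecke correspondences.

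Cycles with coefficients are due to Funke and Millson \cite{FM}. Spanning theorems for special cycles were obtained with automorphic methods by Weissauer \cite{Weissauer}, for constant coefficients, and by Bergeron, Millson, and Moeglin \cite{BMM}, in a much more general setting. Our argument is direct. The idea of detecting a cycle by its restriction to pairs of elliptic curves is from \cite{GP,PT}, and the series that arise are those in Kohnen's description of the plus space \cite{Kohnen}. In Section~\ref{sec:proofs}, we deduce Theorems~\ref{thm:tate} and~\ref{thm:hodge} by induction over the boundary.

In Section~\ref{sec:SK}, we prove Theorem~\ref{thm:SK} by comparing periods. We use the totally real cycles and the kernel function of Oda \cite{Oda}, and a relation between Petersson norms that goes back to Furusawa \cite{Furusawa}. Hodge classes for other functorial lifts were constructed, by a different method, by Ichino and Prasanna \cite{IP} and by Sweeting \cite{Sweeting}.

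\section{Cycles in genus one}\label{sec:genus1}

Cohomology has rational coefficients unless stated otherwise. A class is \emph{algebraic} if it is a rational combination of cycle classes. On a stack defined over $\qq$, the cycles can always be taken over $\overline\qq$. We write $s_k$ for the dimension of the space of cusp forms of weight $k$ for $\SL_2(\zz)$. We use the exact sequence
\begin{equation}\label{eq:excision}
\bigoplus_G H^{k-2}(\Mb_G)(-1)\to H^k(\Mb_{g,n})\to W_kH^k(\M_{g,n})\to0,
\end{equation}
where $G$ runs over stable graphs with one edge, and the following known results.
\begin{itemize}
\item All cohomology of $\Mb_{0,n}$, and all even cohomology of $\Mb_{1,n}$, is algebraic \cite{Keel,Petersen14}.
\item For odd $j$, the group $W_jH^j(\M_{1,n})$ is spanned by pullbacks of $\s_{j+1}$ under forgetful maps. It vanishes if $n<j$ \cite[Proposition~2.2]{CLP}.
\item For odd $j>1$, the sign-isotypic part of $H^*(\Mb_{1,j})$ restricts isomorphically to $\s_{j+1}$ \cite{CF}. We identify the two.
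\end{itemize}

\begin{lem}\label{lem:odd1}
The odd cohomology of $\Mb_{1,n}$ is spanned by the images of maps $\s_k(-c)\to H^{k-1+2c}(\Mb_{1,n})$ induced by algebraic correspondences, with $k\leq n+1$ and $c\geq0$.
\end{lem}

\begin{proof}
Use \eqref{eq:excision} and induction on $n$. The only boundary divisors with odd cohomology have the form $\Mb_{1,m}\times\Mb_{0,r}$ with $m<n$.
\end{proof}

Poincar\'e duality identifies $\s_k\otimes\s_k(k-1)$ with $\End_\qq(\s_k)$.

\begin{lem}\label{lem:pairs}
Let $k$ and $l$ be even, and put $H=\s_k\otimes\s_l\big(\tfrac{k+l-2}{2}\big)$. Let $G\subset\Gal(\overline\qq/\qq)$ be an open subgroup.
\begin{enumerate}
\item The representation $H\otimes\qq_\ell$ of $G$ is semisimple. Its invariants are $0$ if $k\neq l$, and $\TT_k\otimes\qq_\ell$ if $k=l$.
\item The Hodge classes in $H$ are $0$ if $k\neq l$, and are the Hodge endomorphisms of $\s_k$ if $k=l$.
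\item The elements of $\TT_k$ are algebraic classes on $\Mb_{1,k-1}\times\Mb_{1,k-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $\overline\qq_\ell$, the space $\s_k$ is the sum of the representations $\rho_f$ attached to the normalized eigenforms of weight $k$. Each is crystalline at $\ell$, is unramified elsewhere, and has Hodge--Tate weights $0$ and $k-1$. It stays irreducible on open subgroups, because level one forms do not have complex multiplication \cite{Ribet}. Tensor products of semisimple representations are semisimple in characteristic zero, so $H\otimes\qq_\ell$ is semisimple.

A nonzero invariant gives an isomorphism, on $G$, between some $\rho_f$ and a Tate twist of some $\rho_{f'}$. The Hodge--Tate weights force $k=l$, and the twist is trivial. Hence $\rho_{f'}\cong\rho_f\otimes\chi$ with $\chi$ of finite order. The character $\chi$ occurs in $\rho_f^\vee\otimes\rho_{f'}$, so it is unramified at every prime, and therefore trivial. Thus $f=f'$, which proves (1). Part (2) holds because $\s_k$ has Hodge types $(k-1,0)$ and $(0,k-1)$.

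For (3), consider the correspondence on $\M_{1,k-1}$ that divides a pointed elliptic curve by its subgroups of prime order $p$. Its closure acts on holomorphic top forms by a nonzero rational multiple of $T_p$. Compose it on both sides with the sign projector. The result is an algebraic class in $\s_k\otimes\s_k$. It acts by that multiple of $T_p$ on the holomorphic forms, and hence on their conjugates. The $T_p$ and the identity generate $\TT_k$.
\end{proof}

\section{Humbert surfaces with coefficients}\label{sec:humbert}

\subsection{Local systems on \texorpdfstring{$\A_2$}{A2}}
Let $\X\to\A_2$ be the universal abelian surface, and let $\vv$ be the rational local system formed by its fiberwise $H^1$. Write $\vv_{a,b}$ for the irreducible local system of highest weight $a\geq b\geq0$. The \emph{pure part} of $H^p(U,\vv_{a,b})$ is $W_{p+a+b}$. We suppress Tate twists of local systems.

For $\mathbf q=(q_1,\dots,q_m)$, put $\vv^{\mathbf q}=\bigwedge^{q_1}\vv\otimes\dots\otimes\bigwedge^{q_m}\vv$. For $U\subset\A_2$ open, there is a decomposition of mixed Hodge structures
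\begin{equation}\label{eq:leray}
H^k(\X_U^m)=\bigoplus_{p+|\mathbf q|=k}H^p(U,\vv^{\mathbf q}).
\end{equation}
Multiplication by $N$ on the $i$th factor acts on the displayed summand by $N^{q_i}$. So the projections onto the summands preserve algebraic classes, and we may speak of algebraic classes in $H^p(U,\vv^{\mathbf q})$.

\begin{lem}\label{lem:equivariant}
Every $\Sp_4$-equivariant map $\vv^{\mathbf q}\to\vv^{\mathbf q'}$ takes algebraic classes to algebraic classes.
\end{lem}

\begin{proof}
The inclusion $\bigwedge^q\vv\to\vv^{\otimes q}$ is induced by pullback along addition. The projection in the other direction is induced by pullback along the diagonal. So it is enough to treat maps between tensor powers of $\vv$. By Weyl's first fundamental theorem, these are generated by permutations and by insertions and contractions of the symplectic form. Insertion is cup product with the class of the Poincar\'e bundle. Contraction is restriction to a diagonal, followed by cup product with the polarization and pushforward along that factor.
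\end{proof}

The following is the Poincar\'e dual of the degree $4$ part of \cite[Theorem~2.1]{Petersen15}.

\begin{thm}[Petersen]\label{thm:petersen}
Let $(a,b)\neq(0,0)$. The pure part of $H^2(\A_2,\vv_{a,b})$ has dimension $s_{2a+4}$ if $a=b$ is even, and vanishes otherwise.
\end{thm}

\subsection{The Humbert classes}\label{sec:classes}
Write points of the Siegel half space $\hh_2$ as $Z=\left(\begin{smallmatrix}\tau_1&z\\z&\tau_2\end{smallmatrix}\right)$. Let $\Lambda$ be the lattice of functions
\[
\lambda(Z)=\alpha(\tau_1\tau_2-z^2)+\beta\tau_1+\gamma\tau_2+rz+\delta,\qquad \alpha,\beta,\gamma,\delta,r\in\zz.
\]
The group $\Sp_4(\zz)$ acts on $\Lambda$ by the slash action of weight $-1$. It preserves the quadratic form
\[
\disc\lambda=r^2+4(\alpha\delta-\beta\gamma),
\]
which has signature $(3,2)$. Let $\Lambda_D$ be the set of vectors of discriminant $D$.

Classically, $\Lambda_\qq$ defines the primitive part of $\bigwedge^2\vv$, and $\lambda$ is a Hodge class at $Z$ exactly when $\lambda(Z)=0$. For $\lambda\neq0$, the zero locus $H_\lambda\subset\hh_2$ is nonempty exactly when $\disc\lambda>0$. The local system $\vv_{a,a}$ is the summand of $\Sym^a\Lambda_\qq$ dual to the harmonic polynomials of degree $a$.

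Fix a neat normal congruence subgroup $\Gamma\subset\Sp_4(\zz)$. For $D>0$ and $\lambda\in\Lambda_D$, the map $i_\lambda\colon\Gamma_\lambda\backslash H_\lambda\to\Gamma\backslash\hh_2$ is a finite immersion of smooth varieties, and $\lambda^a$ is a flat section on its source. The sum
\[
\sum_{\lambda\in\Gamma\backslash\Lambda_D}i_{\lambda*}(\lambda^a)\in H^2(\Gamma\backslash\hh_2,\Sym^a\Lambda_\qq)
\]
is finite and is invariant under $\Sp_4(\zz)$. We define $z_D\in H^2(\A_2,\vv_{a,a})$ to be its projection.

The class $z_D$ is algebraic. Indeed, $\lambda$ is a Hodge class at every point of $\Gamma_\lambda\backslash H_\lambda$. So a multiple of it comes from a homomorphism from the abelian scheme to its dual \cite[4.4.3]{Deligne}, and hence from a line bundle. Multiply the pullbacks of the class of this line bundle from the $a$ factors of $\X^a$, push forward, and apply Lemma~\ref{lem:equivariant}. In particular, $z_D$ lies in the pure part.

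\subsection{Restriction to products of modular curves}
We restrict to $H_e$ for two vectors $e$, parametrizing each $H_e$ by $(u,v)\in\hh\times\hh$.
\begin{enumerate}
\item[(I)] $e=z$, with $(\tau_1,z,\tau_2)=(u,0,v)$.
\item[(II)] $e=\tau_1-\tau_2$, with $(\tau_1,z,\tau_2)=\big(\frac{u+v}2,\frac{u-v}2,\frac{u+v}2\big)$.
\end{enumerate}
Let $\langle\ ,\ \rangle$ be the determinant pairing on $\cc^2$. Define a matrix $M_\lambda$ by
\[
\lambda|_{H_e}=\big\langle(u,1),M_\lambda(v,1)\big\rangle.
\]
In the two cases we find, respectively,
\begin{align}
M_\lambda&=\begin{pmatrix}-\gamma&-\delta\\\alpha&\beta\end{pmatrix},&\disc\lambda&=r^2+4\det M_\lambda,\label{eq:I}\\
2M_\lambda&=\begin{pmatrix}r-\beta-\gamma&-2\delta\\2\alpha&r+\beta+\gamma\end{pmatrix},&\disc\lambda&=(\beta-\gamma)^2+4\det M_\lambda.\label{eq:II}
\end{align}
In both cases there is a homomorphism $\SL_2\times\SL_2\to\Sp_4$ over $\qq$ that fixes $e$ and acts on $M_\lambda$ by left and right multiplication. Choose a torsion-free congruence subgroup $\Gamma'\subset\Gamma(2)$ such that $\Gamma'\times\Gamma'$ maps into $\Gamma$.

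Let $0<j\leq a$. Let $p$ be an $\SL_2\times\SL_2$-invariant polynomial of degree $a-j$ on $\Lambda$ such that
\[
P_{x,y}(\lambda)=p(\lambda)\langle x,M_\lambda y\rangle^j
\]
is harmonic for all $x,y\in\cc^2$. Given cusp forms $h$ and $h'$ of weight $j+2$ for $\Gamma'$, consider
\[
h(u)\,\overline{h'(v)}\,P_{(u,1),(\bar v,1)}\,du\wedge d\bar v.
\]
This is a closed, rapidly decreasing form on $(\Gamma'\backslash\hh)^2$ with values in the dual of $\vv_{a,a}$. It therefore defines a compactly supported class, and a linear functional $\varepsilon_{p,h,h'}$ on $H^2(\A_2,\vv_{a,a})\otimes\cc$. For a matrix $M=(m_{st})$ of positive determinant, put
\[
(h|M)(v)=(\det M)^{j+1}(m_{21}v+m_{22})^{-j-2}h(Mv).
\]

\begin{lem}\label{lem:restriction}
Let $\Gamma'$ act on $\Lambda$ through the first factor. Then, up to a nonzero constant that depends only on $j$,
\[
\varepsilon_{p,h,h'}(z_D)=\int_{\Gamma'\backslash\hh}\ \sum_{\substack{\lambda\in\Gamma'\backslash\Lambda_D\\ \det M_\lambda>0}}p(\lambda)\,(h|M_\lambda)(v)\,\overline{h'(v)}\,(\operatorname{Im}v)^j\,dv\wedge d\bar v.
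\]
\end{lem}

\begin{proof}
The pullback of $z_D$ is a sum over the components of the fiber product of $(\Gamma'\backslash\hh)^2$ with the maps $i_\lambda$. A vector $\lambda\in\qq e$ contributes the Euler class of the normal bundle, with coefficient $\lambda^a$. This is killed by $P_{x,y}$, since $M_\lambda=0$ and $j>0$.

For any other $\lambda$, the divisor $H_\lambda$ misses $H_e$ unless $\det M_\lambda>0$. In that case it meets $H_e$ transversally, along the graph $u=Mv$ with $M=M_\lambda$. On this graph,
\[
du=\frac{\det M}{(m_{21}v+m_{22})^2}\,dv,\qquad \big\langle(u,1),M(\bar v,1)\big\rangle=\frac{\det M\cdot(v-\bar v)}{m_{21}v+m_{22}}.
\]
Substituting gives the formula.
\end{proof}

\subsection{The Humbert classes span}

\begin{lem}\label{lem:z1}
If $a\geq4$ is even, then $z_1\neq0$.
\end{lem}

\begin{proof}
Use case (II), with $j=a$ and $p=1$. The polynomial $P_{x,y}$ is a power of an isotropic linear form, so it is harmonic. By \eqref{eq:II}, a vector $\lambda\in\Lambda_1$ has $\det M_\lambda>0$ exactly when $\beta=\gamma$. The map $\lambda\mapsto2M_\lambda$ is a bijection from these vectors to $\Gamma(2)$, because the two diagonal entries of a matrix in $\Gamma(2)$ are congruent modulo $4$.

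Since $a+2\geq6$, there is a nonzero cusp form $h$ of weight $a+2$ for $\Gamma(2)$. By Lemma~\ref{lem:restriction}, $\varepsilon_{1,h,h}(z_1)$ is a nonzero multiple of the Petersson norm of $h$.
\end{proof}

\begin{thm}\label{thm:span}
For even $a>0$, the classes $z_D$ span the pure part of $H^2(\A_2,\vv_{a,a})$.
\end{thm}

\begin{proof}
Since $s_8=0$, we may assume $a\geq4$. The dimension formula for cusp forms then gives
\[
s_{2a+4}=s_{a+2}+s_a+1.
\]
By Theorem~\ref{thm:petersen}, it suffices to show that the span of the $z_D$ has at least this dimension.

We use case (I). For an isotropic linear form $L$ in the entries of $M_\lambda$, the Laplacian sends $r^2L^j$ to $2L^j$, and sends $\disc\cdot L^j$ to $(10+4j)L^j$. So we may take
\[
(j,p)=(a,1)\qquad\text{or}\qquad(j,p)=\big(a-2,\ (2a+1)r^2-\disc\big).
\]
Let $h=\sum a_h(m)q^m$ and $h'$ have level one. By \eqref{eq:I} and Lemma~\ref{lem:restriction}, $\varepsilon_{p,h,h'}(z_D)$ is a fixed nonzero multiple of
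\[
\sum_{\substack{r^2+4m=D\\ m>0}}p(r,D)\,\langle T_mh,h'\rangle.
\]
Choose $h'$ so that the Petersson product with $h'$ is the first Fourier coefficient. Then $\langle T_mh,h'\rangle=a_h(m)$.

Now add the functionals for the two choices of $(j,p)$, suitably rescaled. For each pair $(h_0,h_1)$ of cusp forms of weights $a+2$ and $a$, we obtain a functional $\varepsilon$, linear in the pair, with
\[
\varepsilon(z_D)=\sum_{r^2+4m=D}\big(a_{h_0}(m)+(2ar^2-4m)\,a_{h_1}(m)\big).
\]
In particular, $\varepsilon(z_1)=0$. Put $H_i=h_i(q^4)$ and $\theta=\sum_{r\in\zz}q^{r^2}$, and write a dot for $q\,d/dq$. Then
\[
\sum_D\varepsilon(z_D)q^D=(H_0-\dot H_1)\,\theta+2aH_1\dot\theta.
\]
Suppose this series vanishes. Write $\theta=\theta_0+\theta_1$ according to the parity of $r$. Separating exponents modulo $4$ gives
\[
(H_0-\dot H_1)\,\theta_\mu+2aH_1\dot\theta_\mu=0\qquad(\mu=0,1).
\]
The Wronskian $\theta_0\dot\theta_1-\theta_1\dot\theta_0=2q+\cdots$ is nonzero. Hence $H_1=0$, and then $H_0=0$.

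So there are $s_{a+2}+s_a$ independent functionals on the span of the $z_D$ that vanish on $z_1$. Since $z_1\neq0$ by Lemma~\ref{lem:z1}, the span has dimension at least $s_{a+2}+s_a+1$.
\end{proof}

\section{The Tate and Hodge conjectures}\label{sec:proofs}

\begin{prop}\label{prop:interior}
For all $n$ and all even $k$, the group $W_kH^k(\M_{2,n})$ is spanned by algebraic classes.
\end{prop}

\begin{proof}
View $U=\M_2$ as an open substack of $\A_2$, and let $\C\to U$ be the universal curve. The map $\C\to\X_U$ given by $x\mapsto\mathcal O(2x)\otimes\omega^{-1}$ is surjective on the cohomology of the fibers. The local systems involved are semisimple, and the Leray spectral sequences degenerate. Hence $H^k(\X_U^n)\to H^k(\C^n)$ is surjective. By strictness, it is surjective on $W_k$. Restriction to a dense open substack is also surjective on $W_k$. So it suffices to show that $W_kH^k(\X_U^n)$ is algebraic.

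In \eqref{eq:leray}, the summands with $|\mathbf q|$ odd vanish, because $-1$ acts on them by a sign. The summands with $p>3$ vanish, because $\M_2$ has an affine coarse space of dimension $3$. Since $k$ is even, only $p=0$ and $p=2$ remain.

For $p=0$, apply Lemma~\ref{lem:equivariant} to the class $1$. For $p=2$, decompose $\vv^{\mathbf q}$ into irreducibles. We have $H^2(\M_2)=0$, and the pure part of $H^2(U,\vv_{a,b})$ is a quotient of the pure part of $H^2(\A_2,\vv_{a,b})$. Now apply Theorems~\ref{thm:petersen} and~\ref{thm:span}, together with Lemma~\ref{lem:equivariant}.
\end{proof}

\begin{prop}\label{prop:structure}
The group $H^{2i}(\Mb_{2,n})$ is spanned by algebraic classes and by the images of finitely many maps
\[
(\s_k\otimes\s_l)(-c)\to H^{2i}(\Mb_{2,n}),\qquad 2i=k+l-2+2c,\quad c\geq1,
\]
induced by algebraic correspondences.
\end{prop}

\begin{proof}
We use induction on $n$. By Proposition~\ref{prop:interior}, closures of cycles on $\M_{2,n}$ account for the last term of \eqref{eq:excision}. There are three kinds of boundary divisor.

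The even cohomology of $\Mb_{1,n+2}$ is algebraic. For $\Mb_{2,m}\times\Mb_{0,r}$ we have $m<n$, and the inductive hypothesis applies. For $\Mb_{1,m}\times\Mb_{1,m'}$, products of even classes are algebraic, and products of odd classes are covered by Lemma~\ref{lem:odd1}. The Gysin map raises $c$ by one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tate}]
Proposition~\ref{prop:structure} gives a surjection
\begin{equation}\label{eq:surj}
\qq^{\oplus N}\oplus\bigoplus(\s_k\otimes\s_l)(i-c)\longrightarrow H^{2i}(\Mb_{2,n})(i),
\end{equation}
induced by cycles defined over a number field. Let $G$ be an open normal subgroup of $\Gal(\overline\qq/\qq)$ that fixes this field and is contained in the image of $\Gal(\overline K/K)$. After tensoring with $\qq_\ell$, the map \eqref{eq:surj} is $G$-equivariant.

By Lemma~\ref{lem:pairs}, its source is semisimple and has algebraic invariants. So the target is semisimple under $G$, and hence under $\Gal(\overline K/K)$. Moreover, every invariant in the target is the image of an invariant in the source. It is therefore a combination of classes of cycles over $\overline\qq$. Averaging over Galois conjugates gives cycles over $K$.
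\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
We have $\s_k=0$ for $k<12$. So the maps in Proposition~\ref{prop:structure} occur only when $2i\geq24$. This proves (1) for $i\leq11$. Since $\dim\Mb_{2,n}=n+3$, hard Lefschetz gives the range $i\geq n-8$. The two ranges cover all $i$ when $n\leq20$.

Suppose the condition in (2) holds. By hard Lefschetz, we need only treat $2i\leq n+3$. Polarizable Hodge structures are semisimple, so every Hodge class lifts through \eqref{eq:surj}. By Lemma~\ref{lem:pairs}(2), only summands with $k=l$ contribute, and these satisfy $2k\leq2i\leq n+3$. Their Hodge classes lie in $\TT_k$ by assumption, so they are algebraic by Lemma~\ref{lem:pairs}(3).

Conversely, suppose that the Hodge conjecture holds for $\Mb_{2,n}$ and that $\s_k\neq0$ with $2k\leq n+3$. Then it holds for $\Mb_{2,2k-3}$, since this stack is the target of a proper surjection from $\Mb_{2,n}$. Consider the maps
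\[
\Mb_{1,k-1}\times\Mb_{1,k-1}\xleftarrow{\ \pi\ }\Mb_{1,k-1}\times\Mb_{1,k}\xrightarrow{\ \iota\ }\Mb_{2,2k-3}.
\]
Here $\iota$ glues a marking $\bullet$ on the first factor to a marking $\star$ on the second, and $\pi$ forgets a marking other than $\star$ on the second factor. The map $\iota$ is a closed embedding, and its normal bundle has class $-\psi_\bullet-\psi_\star$. We have $\pi_*\psi_\bullet=0$ and $\pi_*\psi_\star=1$. Hence
\[
\pi_*\iota^*\iota_*\pi^*x=-x
\]
for every class $x$.

Let $x\in\s_k\otimes\s_k(k-1)$ be a Hodge class. Then $\iota_*\pi^*x$ is algebraic, so $x$ is algebraic. It is therefore fixed by an open subgroup of the Galois group. By Lemma~\ref{lem:pairs}(1), $x\in\TT_k$.
\end{proof}

\section{The Hodge structure of a Saito--Kurokawa lift}\label{sec:SK}

Fix an even $k\geq10$, and put $a=k-3$. We write $x\sim y$ if $x=cy$ for a nonzero rational number $c$ that does not depend on the eigenform under consideration. We write $\mathbf e(x)=e^{2\pi ix}$ and $Z=X+iY$.

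\subsection{Recollections}
Let $f$ be a normalized eigenform of weight $2k-2$. Its Hecke field $E$ is totally real. The following facts are in \cite[\S\S4--6]{EZ}. To $f$ corresponds a Jacobi cusp form
\[
\varphi=\sum c(4n-r^2)\,\mathbf e(n\tau+rz)
\]
of weight $k$ and index $1$. We take its coefficients in $E$, so that $\varphi^\sigma$ corresponds to $f^\sigma$ for each embedding $\sigma$ of $E$. The Saito--Kurokawa lift is
\[
F=\sum_{m\geq1}(\varphi|V_m)(\tau_1,z)\,\mathbf e(m\tau_2).
\]
It has $T(p)$-eigenvalue $a_f(p)+p^{k-1}+p^{k-2}$. There is a fundamental discriminant $-D<0$ with $c(D)\neq0$, and we fix one.

We use the Petersson products with the standard measures. In particular,
\[
\langle F,F\rangle=\int|F|^2(\det Y)^k\,d\mu,\qquad d\mu=(\det Y)^{-3}dX\,dY.
\]
Put $\ell(f)=\pi^{-k}L(f,k)$. This is a nonzero real number, since the Euler product converges absolutely at $k$. The formulas of Kohnen--Skoruppa \cite{KS} and Kohnen--Zagier \cite{KZ} give, respectively,
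\begin{align}
\langle F,F\rangle&\sim\ell(f)\,\langle\varphi,\varphi\rangle,\label{eq:KS}\\
c(D)^2\langle f,f\rangle&\sim\pi^{1-k}\sqrt D\,L(f,\chi_{-D},k-1)\,\langle\varphi,\varphi\rangle.\label{eq:KZ}
\end{align}
By Shimura's theorem on critical values \cite{Shimura}, there is an $x\in E$ such that
\[
\pi^{1-k}\sqrt D\,L(f^\sigma,\chi_{-D},k-1)=\sigma(x)\,\ell(f^\sigma)
\]
for all $\sigma$. Here we use that $k$ is even and $\chi_{-D}$ is odd, so the two values belong to the same period. Combining the three formulas, we find $y\in E^\times$ with
\begin{equation}\label{eq:norms}
\langle F^\sigma,F^\sigma\rangle=\sigma(y)\,\langle f^\sigma,f^\sigma\rangle\qquad\text{for all }\sigma.
\end{equation}

Let $\widetilde Z$ be the isotropic linear form $\lambda\mapsto\lambda(Z)$ on $\Lambda$. Put
\[
\omega_F=F(Z)\,\widetilde Z^{\,a}\,d^3Z,\qquad d^3Z=d\tau_1\wedge dz\wedge d\tau_2.
\]
This defines an interior class of Hodge type $(2k-3,0)$ in $H^3(\A_2,\vv_{a,a})\otimes\cc$ \cite[Chapter~VI]{FC}. By \cite{Petersen15}, the Hecke eigenspace of $F$ in the pure part is spanned by $\omega_F$ and $\overline\omega_F$. So the conjugates of $F$ cut out a rational Hodge structure $N_f$, of dimension $2$ over $E$. In the same way, $M_f$ is spanned over $\cc$ by the classes $\omega_{f^\sigma}=f^\sigma(\tau)(\tau,1)^{2k-4}d\tau$ and their complex conjugates.

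\subsection{A criterion for isomorphism}
Each of $H=M_f$ and $H=N_f$ has the following structure. Write $\omega_\sigma$ for $\omega_{f^\sigma}$ or $\omega_{F^\sigma}$.
\begin{itemize}
\item Cup product gives a nondegenerate alternating rational form $Q$, for which $E$ is self-adjoint.
\item The maps $\tau\mapsto-\bar\tau$ and $Z\mapsto-\overline Z$ induce an $E$-linear rational involution $F_\infty$. The Fourier coefficients are real, so we can normalize its sign so that $F_\infty\omega_\sigma=\overline\omega_\sigma$ for all $\sigma$.
\end{itemize}
The pairing of $\widetilde Z$ with its complex conjugate is a rational multiple of $\det Y$. Therefore
\begin{equation}\label{eq:cup}
Q(\omega_f,\overline\omega_f)\sim i\langle f,f\rangle,\qquad Q(\omega_F,\overline\omega_F)\sim i\langle F,F\rangle.
\end{equation}

\begin{lem}\label{lem:criterion}
Let $\gamma\colon H\to\qq$ be a linear form such that every $\gamma(\omega_\sigma)$ is real and nonzero. Then the Hodge structure $H$, with its $E$-action, is determined up to isomorphism by the tuple
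\[
t_\sigma=Q(\omega_\sigma,\overline\omega_\sigma)/\gamma(\omega_\sigma)^2,
\]
taken modulo multiplication by $(\sigma(u))_\sigma$ for $u\in E^\times$.
\end{lem}

\begin{proof}
The eigenspaces $H^\pm$ of $F_\infty$ are lines over $E$. The hypothesis gives $\gamma\circ F_\infty=\gamma$, so $\gamma$ vanishes on $H^-$. Choose generators $b^\pm$ of $H^\pm$ such that $\gamma(ub^+)=\tr u$ and $Q(ub^+,b^-)=\tr u$ for all $u\in E$. Let $b_\sigma^\pm$ be their $\sigma$-components, and write $\omega_\sigma=x_\sigma b^+_\sigma+y_\sigma b^-_\sigma$.

Then $x_\sigma=\gamma(\omega_\sigma)$ and $\overline\omega_\sigma=x_\sigma b^+_\sigma-y_\sigma b^-_\sigma$. Hence $Q(\omega_\sigma,\overline\omega_\sigma)=-2x_\sigma y_\sigma$. So the Hodge filtration is spanned by the vectors $b^+_\sigma-\frac12t_\sigma b^-_\sigma$. Rescaling $b^-$ by $E^\times$ proves the claim.
\end{proof}

For $M_f$, we take the modular symbol $\gamma(\omega_f)=\int_0^{i\infty}f(\tau)\tau^{k-1}d\tau$. It is rational by the Manin--Drinfeld theorem, and
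\begin{equation}\label{eq:symbol}
\gamma(\omega_f)\sim\ell(f).
\end{equation}
It remains to find a suitable linear form on $N_f$.

\subsection{Totally real cycles}
Keep the group $\Gamma$ of Section~\ref{sec:classes}. For $\lambda\in\Lambda_{-D}$, let $G_\lambda$ be its stabilizer in $\Sp_4(\rr)$. This is a connected group, locally isomorphic to $\SO(3,1)$. An element of $\Sp_4(\rr)$ moves $\lambda$ to
\[
\lambda_0=\tfrac{\sqrt D}{2}(\tau_1+\tau_2).
\]
Let $C_\lambda\subset\hh_2$ be the orbit of $G_\lambda$ that corresponds to
\[
C_{\lambda_0}=\{\tau_1=x_1+iy,\ \ \tau_2=-x_1+iy,\ \ z=x_2\}.
\]
It is a totally geodesic and totally real copy of hyperbolic $3$-space. Substituting the parametrization shows that, for a suitable orientation,
\begin{equation}\label{eq:volume}
\lambda(Z)^{-3}d^3Z\,|_{C_\lambda}=2D^{-3/2}\vol,
\end{equation}
where $\vol$ is the hyperbolic volume form. Define
\[
\gamma_D(\omega_F)=\sum_{\lambda\in\Gamma\backslash\Lambda_{-D}}\ \int_{\Gamma_\lambda\backslash C_\lambda}F(Z)\,\lambda(Z)^a\,d^3Z.
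\]

These cycles are not compact, and Saito--Kurokawa lifts share their Hecke eigenvalues with Eisenstein classes. So the Manin--Drinfeld argument does not apply, and we need the next lemma.

\begin{lem}\label{lem:rational}
There is a rational linear form on $H^3(\A_2,\vv_{a,a})$ whose value on $\omega_F$ is $\gamma_D(\omega_F)$, for every cusp form $F$.
\end{lem}

\begin{proof}
Give $\Gamma_\lambda\backslash C_\lambda$ the coefficient $\lambda^a$. Each of its cusps corresponds to a rational isotropic line in $\lambda^\perp$. The stabilizer $P$ of this line is a Siegel parabolic subgroup. A cross section of the cusp is a $2$-torus, and its fundamental group lies in the unipotent radical $\Gamma_N\cong\zz^3$ of $\Gamma_P$.

So the class of this torus in $H_2(\Gamma_P,\vv_{a,a})$ comes from the $\Gamma_P$-coinvariants of $H_2(\Gamma_N,\vv_{a,a})$. By Kostant's theorem \cite{Kostant}, the latter group is the irreducible representation $\Sym^{2a+2}$ of the Levi factor $\SL_2$. The image of $\Gamma_P$ is Zariski dense in this factor, so the coinvariants vanish. Hence the torus bounds a rational chain in $\Gamma_P\backslash\hh_2$. Truncating and capping off all cusps gives a compact rational cycle.

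In coordinates where $P$ is standard, the maps $X+iY\mapsto X+isY$ commute with $\Gamma_P$. They push the torus out along the cusp of $C_\lambda$. As $s\to\infty$, the integral of $\omega_F$ over the moving cap tends to zero, because $F$ decays exponentially. So the integral over the compact cycle equals the integral over $\Gamma_\lambda\backslash C_\lambda$.
\end{proof}

\begin{prop}\label{prop:period}
If $F$ is the Saito--Kurokawa lift of $f$, then $\gamma_D(\omega_F)\sim c(D)\,\ell(f)$.
\end{prop}

\begin{proof}
The functions in $\Lambda_{-D}$ have no zeros on $\hh_2$. The series
\[
\Omega(Z)=\sum_{\lambda\in\Lambda_{-D}}\lambda(Z)^{-k}
\]
converges absolutely to a Siegel modular form of weight $k$. We compute $\langle F,\Omega\rangle$ in two ways.

\smallskip
\underline{Step 1: $\Omega$ is a lift.} For $\lambda\in\Lambda_{-D}$, we have $(\alpha,\gamma)\neq(0,0)$. The copy of $\SL_2(\zz)$ acting on $\tau_1$ moves this pair to $(0,t)$ with $t\geq1$. The stabilizer of $(0,t)$ is the unipotent subgroup $\Gamma_\infty$. Summing over $\delta$ with the Lipschitz formula gives
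\[
\Omega=\frac{(2\pi i)^k}{(k-1)!}\sum_{g\in\Gamma_\infty\backslash\SL_2(\zz)}\bigg(\sum_{d,t\geq1}\ \sum_{4\beta t-r^2=D}d^{k-1}\,\mathbf e\big(d(\beta\tau_1+rz+t\tau_2)\big)\bigg)\bigg|_kg.
\]
Consider the Jacobi Poincar\'e series
\[
P=\sum_{g\in\Gamma_\infty\backslash\SL_2(\zz)}\vartheta|_{k,1}g,\qquad\vartheta=\sum_{4n-r^2=D}\mathbf e(n\tau+rz),
\]
which is a cusp form. The integer matrices of determinant $m$, modulo $\Gamma_\infty$ on the left, are represented by $\left(\begin{smallmatrix}d&b\\0&t\end{smallmatrix}\right)g$. Here $dt=m$ with $d,t\geq1$, the entry $b$ runs modulo $t$, and $g\in\Gamma_\infty\backslash\SL_2(\zz)$. In $P|V_m$, the sum over $b$ forces $n=\beta t$. We obtain
\[
P|V_m=\sum_g\bigg(\sum_{dt=m}\ \sum_{4\beta t-r^2=D}d^{k-1}\,\mathbf e\big(d(\beta\tau+rz)\big)\bigg)\bigg|_{k,m}g.
\]
So $\Omega$ is $(2\pi i)^k/(k-1)!$ times the lift of $P$. The usual unfolding gives
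\[
\langle\varphi,P\rangle\sim c(D)\int_0^\infty v^{k-5/2}e^{-\pi Dv}\,dv\sim\pi^{2-k}D^{3/2-k}c(D).
\]
Distinct Jacobi eigenforms are orthogonal, and so are their lifts. Hence
\begin{equation}\label{eq:first}
\langle F,\Omega\rangle\sim\pi^2D^{3/2-k}\,c(D)\,\frac{\langle F,F\rangle}{\langle\varphi,\varphi\rangle}.
\end{equation}

\smallskip
\underline{Step 2: unfolding $\Omega$.} Put $\Phi_\lambda=F\lambda^k$ and $w_\lambda=(\det Y/|\lambda|^2)^k$. The function $\Phi_\lambda$ is holomorphic and $\Gamma_\lambda$-invariant, and $w_\lambda$ is $G_\lambda$-invariant. Unfolding gives
\[
\langle F,\Omega\rangle\sim\sum_{\lambda\in\Gamma\backslash\Lambda_{-D}}\ \int_{\Gamma_\lambda\backslash\hh_2}\Phi_\lambda w_\lambda\,d\mu.
\]
The function $|F|(\det Y)^{k/2}$ is bounded, and $\Gamma_\lambda\backslash G_\lambda$ has finite volume. So the average of $\Phi_\lambda(gZ)$ over $g\in\Gamma_\lambda\backslash G_\lambda$ is holomorphic in $Z$. It is constant on the totally real submanifold $C_\lambda$, and hence is constant. It follows that
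\[
\int_{\Gamma_\lambda\backslash\hh_2}\Phi_\lambda w_\lambda\,d\mu=\kappa\int_{\Gamma_\lambda\backslash C_\lambda}\Phi_\lambda\vol,
\]
where $\kappa\vol$ is the pushforward of $w_\lambda\,d\mu$ under nearest point projection to $C_\lambda$.

We compute $\kappa$ for $\lambda_0$, using the metric $\frac12\tr(Y^{-1}dZ\,Y^{-1}d\overline Z)$. It induces the hyperbolic metric on $C_{\lambda_0}$, and its volume form is $d\mu/4$. The group $G_{\lambda_0}$ acts transitively on unit normal vectors. One unit speed normal geodesic is $t\mapsto i\diag(e^t,e^{-t})$, and along it $w_{\lambda_0}=(D\cosh^2t)^{-k}$.

The curvature operator of this geodesic has eigenvalue $-1$ in the other two normal directions. In the three tangent directions its eigenvalues are $-1,0,0$. So the volume density in normal polar coordinates is $\sinh^2t\,\cosh t$, and
\[
\kappa=16\pi D^{-k}\int_0^\infty\sinh^2t\,\cosh^{1-2k}t\,dt=8\pi D^{-k}B\big(\tfrac32,k-\tfrac32\big)\sim\pi^2.
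\]
Together with \eqref{eq:volume}, this gives
\begin{equation}\label{eq:second}
\langle F,\Omega\rangle\sim\pi^2D^{3/2}\,\gamma_D(\omega_F).
\end{equation}
Now compare \eqref{eq:first} with \eqref{eq:second}, and use \eqref{eq:KS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SK}]
Apply Lemma~\ref{lem:criterion} to $M_f$ with the modular symbol $\gamma$. By Lemma~\ref{lem:rational} and Proposition~\ref{prop:period}, we may also apply it to $N_f$ with $\gamma_D$. By \eqref{eq:cup}, \eqref{eq:symbol}, and Proposition~\ref{prop:period}, the two invariants are
\[
t_\sigma(M_f)\sim\frac{i\langle f^\sigma,f^\sigma\rangle}{\ell(f^\sigma)^2}\qquad\text{and}\qquad t_\sigma(N_f)\sim\frac{i\langle F^\sigma,F^\sigma\rangle}{\sigma(c(D))^2\,\ell(f^\sigma)^2}.
\]
The rational factors do not depend on $\sigma$. By \eqref{eq:norms}, the two tuples differ by an element of $E^\times$. Hence $M_f\cong N_f$.
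\end{proof}

\end{document}
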